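\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),leftmargin=2.4em}
\allowdisplaybreaks

\newcommand{\PF}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cI}{\mathscr{I}}

\title[Convergence to equilibrium of unbounded observables]{Optimal conditions for the convergence to equilibrium of unbounded observables under intermittent interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

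\begin{document}

\begin{abstract}
Let $\PF$ be the Perron--Frobenius operator of the Farey map. Kautzsch, Kesseb\"ohmer and Samuel proved that $\ln(n)\PF^n v$ converges outside a set of Hausdorff dimension zero if $v$ has a singularity of order $\alpha<1$ at a point $\beta$ satisfying a Diophantine condition. We remove this condition, characterise the points of convergence, and give a sharp bound for the size of the exceptional set. We then determine which singularities are admissible. For $v=\psi(|\cdot-\beta|)$ with $\psi$ non-increasing, almost everywhere convergence holds for every $\beta$ if and only if $\psi\in L\log L$, and for almost every $\beta$ if and only if $\psi\in L\log\log L$. For intermittent maps with tail exponent $\delta<1$ it holds for every $\beta$ if and only if $\psi(s)=O(s^{-2\delta/(1+\delta)})$. For $\delta>1$, and for mixing piecewise $C^{1+\epsilon}$ expanding Markov maps, integrability of $\psi$ suffices.
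\end{abstract}

\maketitle

\section{Introduction}

The Perron--Frobenius operator $\PF$ of an interval map $T$ describes the evolution of densities. If $T$ is expanding and mixing and $u$ is regular enough, then $\PF^n u$ tends uniformly to a multiple of the invariant density $h$, see \cite{Ba,Bo}. An indifferent fixed point can force the invariant measure to be infinite. One then looks for a normalising sequence $(w_n)$ with
\begin{equation}\label{eq:conv}
\lim_{n\to\infty} w_n\PF^n u(x)=h(x)\int u\dd\lambda .
\end{equation}
The first results of this kind are due to Thaler \cite{Th}. Building on the operator renewal theory of Sarig \cite{Sa} and Gou\"ezel \cite{G04}, Melbourne and Terhesiu \cite{MT} and Gou\"ezel \cite{G11} obtained \eqref{eq:conv} for wide classes of maps; see also \cite{KKSS}. These results concern observables which are bounded away from the indifferent fixed point. Power singularities at the fixed point itself are considered in \cite{MT}.

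Singularities at other points were studied by Kautzsch, Kesseb\"ohmer and Samuel \cite{KKS} for the maps
\[
T_r(x)=\frac{(2-r)x}{1-rx}\quad(0\le x\le 1/2),\qquad T_r(x)=T_r(1-x)\quad(1/2<x\le1),\qquad r\in[0,1],
\]
which lead from the tent map $T_0$ to the Farey map $T_1$. For $r<1$ and an observable comparable to $|x-\beta|^{-\alpha}$ near $\beta$, with $\alpha\in(0,1)$, they prove \eqref{eq:conv} locally uniformly off the $\omega$-limit set of $\beta$, and pointwise off a set of Hausdorff dimension zero. They conjecture the same for piecewise $C^{1+\epsilon}$ Markov maps \cite[Theorem 3.1 and Remark 1]{KKS}. For the Farey map, where $w_n\sim\ln n$, their Theorem 3.2 requires $\beta\neq0$ to be rational or of \emph{intermediate $\alpha$-type}. The latter means that $\sum_n Q_n^{-2(1-\alpha)+\epsilon}<\infty$ for some $\epsilon>0$, where the $Q_n$ are the denominators of the intermediate approximants to $\beta$. If $\alpha\ge1/2$, this excludes every Liouville number, and hence a residual set. We know of no later improvement of these results.

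We show that no condition on $\beta$ is needed for the Farey map, and we identify the exceptional set (Theorem~\ref{thm:farey}). It is then natural to ask how strong a singularity $\psi(|x-\beta|)$ can be before almost everywhere convergence fails for some $\beta$. Theorem~\ref{thm:every} gives the following answer, in which $\psi$ is non-increasing and integrable and $\delta$ is the tail exponent of the return time.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
map & $w_n$ & necessary and sufficient condition\\ \hline
expanding Markov, or intermittent with $\delta>1$ & $1$ & none\\
intermittent with $\delta=1$, e.g.\ the Farey map & $\ln n$ & $\psi\in L\log L$\\
intermittent with $\delta<1$ & $n^{1-\delta}$ & $\psi(s)=O(s^{-2\delta/(1+\delta)})$
\end{tabular}
\end{center}
The first line proves the conjecture of \cite{KKS} away from the finitely many partition points, where it can fail. The last line shows that a condition on $\beta$ does become necessary for $\delta<1$, precisely when $\alpha>2\delta/(1+\delta)$. For $\delta=1$ and almost every $\beta$, the optimal class is $L\log\log L$ (Theorem~\ref{thm:typical}).

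As in \cite{KKS}, we split off the inverse branch through $\beta$ and cover the exceptional set by balls centred on the orbit of $\beta$. Setting aside the node closest to a singularity is also familiar from the quadrature of improper integrals \cite{So}. The difference lies in the remaining branches. We bound their whole sum by one integral over a sum-level set $Z_n$. For the Farey map, the total measure of $Z_n$ was estimated in \cite{KS,He}. We need a bound for its measure inside an arbitrarily short interval, and this is Proposition~\ref{prop:local}. The divergence results rest on the Baire category theorem and on the second moment method of Chung and Erd\H{o}s \cite{CE}.

\subsection{Outline}
Section~\ref{sec:def} introduces the maps and observables, and Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} contains the reduction to an integral estimate, the local bound for sum-level sets and a covering lemma. The theorems are proved in Section~\ref{sec:proofs}.

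\subsection{Notation}
Lebesgue measure is denoted by $\lambda$ and the length of an interval $J$ by $|J|$. We put $B(y,s)=\{x\in[0,1]:|x-y|<s\}$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants may depend on the map and on data fixed in the statement at hand. A \emph{gauge} is a continuous non-decreasing function $\varphi\colon(0,\infty)\to(0,\infty)$ with $\varphi(0+)=0$, and $\mathcal H^\varphi$ is the associated Hausdorff measure. A gauge is \emph{Dini} if $\int_0^1\varphi(s)s^{-1}\dd s<\infty$. A set which is null for all Dini gauges has Hausdorff dimension zero.

\section{Central definitions}\label{sec:def}

A \emph{Markov map} $T$ is given by finitely many closed intervals $I_a$ tiling $[0,1]$ and by its inverse branches $f_a\colon D_a\to I_a$. These are $C^1$ diffeomorphisms, and each $D_a$ is an interval which is a union of some of the $I_b$. We only consider words $\omega=\omega_1\cdots\omega_n$ with $I_{\omega_{k+1}}\subset D_{\omega_k}$ for all $k$. We put $|\omega|=n$, $D_\omega=D_{\omega_n}$ and $f_\omega=f_{\omega_1}\circ\dots\circ f_{\omega_n}$, and call $[\omega]=f_\omega(D_\omega)$ a \emph{cylinder of level $n$}. The empty word gives the identity of $[0,1]$.

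Let $X=(0,1)$ if every $D_a$ equals $[0,1]$. Otherwise let $X$ be the union of the interiors of the $I_a$. For $x\in X$, and for all $x\in[0,1]$ in the former case,
\[
\PF^n v(x)=\sum_{|\omega|=n,\ x\in D_\omega}|f_\omega'(x)|\,v(f_\omega(x)).
\]
We consider two classes of maps. In both we write $w_n=w(n)$.

\medskip\noindent\emph{The class $\cE$.} Here each $f_a'$ is H\"older continuous, $|f_\omega'|\lesssim\theta^{|\omega|}$ for some $\theta<1$, and the transition matrix is primitive. We put $w\equiv1$. By Ruelle's Perron--Frobenius theorem \cite[Theorem 1.7]{Bo}, there is a bounded invariant density $h$ such that \eqref{eq:conv} holds uniformly on $X$ for every continuous $u$. This class contains $T_r$ for $r<1$.

\medskip\noindent\emph{The class $\cI_\delta$, for $\delta>0$.} Here there are two branches, $f_0\colon[0,1]\to[0,\xi]$ and $f_1\colon[0,1]\to Y=[\xi,1]$, with $f_0(x)<x$ for $x>0$. We put $g_i=f_0^{i-1}\circ f_1$ for $i\ge1$, and
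\[
w(t)=1\quad(\delta>1),\qquad w(t)=\ln(e+t)\quad(\delta=1),\qquad w(t)=(1+t)^{1-\delta}\quad(\delta<1).
\]
We require the following.
\begin{enumerate}[label=(I\arabic*),leftmargin=2.8em]
\item $|g_i'|\asymp i^{-1-\delta}$ on $[0,1]$.
\item There is $\theta<1$ such that every composition $g$ of $j$ of the maps $g_i$ satisfies $\sup|g'|\lesssim\inf|g'|$ and $\sup|g'|\lesssim\theta^j$.
\item There is a continuous $h>0$ on $(0,1]$ with $\PF h=h$ such that $w_n\PF^n(\ind_Yu)\to h\int_Yu\dd\lambda$ uniformly on $(\xi,1)$ for every Lipschitz function $u$ on $Y$.
\end{enumerate}

The Farey map belongs to $\cI_1$, with $g_i(x)=1/(i+x)$ and $h(x)=1/x$. Conditions (I1) and (I2) are classical properties of the Gauss map, and (I3) is \cite[Theorem 2.1]{MT}; see also \cite[Proposition 4.11]{KKS}.

The map of Liverani, Saussol and Vaienti \cite{LSV}, given by $x(1+(2x)^{1/\delta})$ on $[0,1/2]$ and $2x-1$ on $(1/2,1]$, belongs to $\cI_\delta$ for every $\delta>0$. For (I1) and (I2) see \cite{LSV,Yo}. With $h$ suitably normalised, (I3) is the operator renewal theorem of \cite[Theorem 1.1]{G04} for $\delta>1$, of \cite[Theorem 2.1]{MT} for $1/2<\delta\le1$, and of \cite{G11} for $\delta<1$. Since $\PF^n(\ind_Yu)$ is continuous on $(\xi,1)$, it is immaterial whether these theorems are stated with a supremum or an essential supremum.

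\medskip
A \emph{profile} is a non-increasing integrable function $\psi\colon(0,1]\to(0,\infty)$. We set
\[
\psi(0)=\infty,\qquad \psi_\beta(y)=\psi(|y-\beta|),\qquad \Lambda(u)=\lambda\{s\in(0,1]:\psi(s)>u\}.
\]
Thus $s<\Lambda(u)$ implies $\psi(s)>u$, which in turn implies $s\le\Lambda(u)$. We write $\psi\in L\log L$ if $\int\psi\ln(e+\psi)\dd\lambda<\infty$, and $\psi\in L\log\log L$ if $\int\psi\ln\ln(e^e+\psi)\dd\lambda<\infty$.

Let $\mathfrak V_{\beta,\psi}$ be the set of $v\colon[0,1]\to\mathbb R\cup\{+\infty\}$ with $|v|\lesssim\psi_\beta$ which are Riemann integrable on every closed interval not containing $\beta$. For $\alpha\in(0,1)$, let $\mathfrak U_{\beta,\alpha}$ consist of those $v\in\mathfrak V_{\beta,s^{-\alpha}}$ with $v(y)\asymp|y-\beta|^{-\alpha}$ near $\beta$, including $v(\beta)=+\infty$. This contains the class of the same name in \cite{KKS}.

An \emph{itinerary} of $\beta$ is an infinite word $\omega(\beta)$ with $\beta\in[\omega(\beta)|_n]$ for all $n$. We fix one; any choice will do. Put
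\[
F_n=f_{\omega(\beta)|_n},\qquad \beta_n=F_n^{-1}(\beta),\qquad \tau_n=|F_n'|\cdot v\circ F_n ,
\]
where the \emph{tail} $\tau_n$ of $v$ is taken to be zero off the domain of $F_n$. We have $\beta_n=T^n\beta$ unless the orbit of $\beta$ meets a discontinuity of $T$. Let $\Omega(\beta)$ be the set of accumulation points of $(\beta_n)$. By $\PF^nv-\tau_n$ we mean the sum over all words other than $\omega(\beta)|_n$. Let $E(v)$ be the set of $x\in X$ at which \eqref{eq:conv} fails for $u=v$.

\begin{definition}
The pair $(\beta,\psi)$ is \emph{regular} if every $v\in\mathfrak V_{\beta,\psi}$ has the following properties.
\begin{enumerate}[label=(\Alph*)]
\item $w_n(\PF^nv-\tau_n)\to h\int v\dd\lambda$ uniformly on compact subsets of $X$.
\item For every compact $K\subset X$ and $\kappa>0$, we have $w_n\tau_n(x)\to0$ uniformly over those $x\in K$ with $|x-\beta_n|\ge\kappa$.
\item $\lambda(E(v))=0$. If $\psi(s)=O(s^{-\alpha})$ for some $\alpha<1$, then $\mathcal H^\varphi(E(v))=0$ for every Dini gauge $\varphi$.
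\end{enumerate}
\end{definition}

By (A) and (B), the convergence \eqref{eq:conv} is then uniform on compact subsets of $X\setminus\Omega(\beta)$, and it holds at $x\in X$ if and only if $w_n\tau_n(x)\to0$.

\section{Main results}\label{sec:main}

\subsection{The Farey map}
Let $Q_n$ be the denominator of the rational number $F_n(1)$. Suppose that $\beta=[0;a_1,a_2,\dots]$ has convergents $p_m/q_m$ and that $n=a_1+\dots+a_m+l$ with $0\le l<a_{m+1}$. Then $Q_n=(l+1)q_m+q_{m-1}$. Put
\[
\Gamma_n(x)=\frac{\ln n}{Q_n^{2(1-\alpha)}\,|x-T^n\beta|^{\alpha}} .
\]

\begin{theorem}\label{thm:farey}
Let $T$ be the Farey map, and let $\alpha\in(0,1)$, $\beta\in[0,1]$ and $v\in\mathfrak U_{\beta,\alpha}$.
\begin{enumerate}
\item We have $\ln(n)\PF^nv\to h\int v\dd\lambda$ uniformly on compact subsets of $(0,1]\setminus\Omega(\beta)$.
\item For every $x\in(0,1]$ there is $C\geq1$ such that, as $n\to\infty$,
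\[
C^{-1}\Gamma_n(x)-o(1)\le\ln(n)\PF^nv(x)-h(x)\int v\dd\lambda\le C\,\Gamma_n(x)+o(1).
\]
In particular, \eqref{eq:conv} holds at $x$ if and only if $\Gamma_n(x)\to0$. The limit inferior is always $h(x)\int v\dd\lambda$, unless $x=(\sqrt5-1)/2$ and the orbit of $\beta$ lands on $x$, in which case it is $+\infty$.
\item We have $\mathcal H^\varphi(E(v))=0$ for every Dini gauge $\varphi$. If $\varphi$ is not Dini and $\varphi(s)/s$ is monotone, then for almost every $\beta$ we have $\mathcal H^\varphi(E(v))=\infty$ for all $v\in\mathfrak U_{\beta,\alpha}$.
\end{enumerate}
\end{theorem}

Part (b) extends the results of \cite[Theorems 3.2 and 3.3]{KKS} on pre-periodic and other special $\beta$ to all $\beta$ and all $x\in(0,1]$.

\subsection{The optimal class of singularities}

\begin{theorem}\label{thm:every}
Let $\psi$ be a profile.
\begin{enumerate}
\item Let $T\in\cE$, or $T\in\cI_\delta$ with $\delta>1$. Then $(\beta,\psi)$ is regular for every $\beta\in[0,1]$.
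\item Let $T\in\cI_1$. If $\psi\in L\log L$, then $(\beta,\psi)$ is regular for every $\beta\in[0,1]$. Otherwise, for a dense set of $\beta$, we have $\limsup_nw_n\PF^n\psi_\beta=\infty$ almost everywhere.
\item Let $T\in\cI_\delta$ with $\delta<1$. If $\psi(s)=O(s^{-2\delta/(1+\delta)})$, then $(\beta,\psi)$ is regular for every $\beta\in[0,1]$. Otherwise, for a residual set of $\beta$, we have $\limsup_nw_n\PF^n\psi_\beta=\infty$ everywhere.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:typical}
Let $\psi$ be a profile.
\begin{enumerate}
\item Let $T\in\cI_1$. If $\psi\in L\log\log L$, then $(\beta,\psi)$ is regular for almost every $\beta$. Otherwise, for almost every $\beta$, we have $\limsup_nw_n\PF^n\psi_\beta=\infty$ almost everywhere.
\item Let $T\in\cI_\delta$ with $\delta<1$. If $\psi(s)=O(s^{-\alpha})$ for some $\alpha<1$, then $(\beta,\psi)$ is regular for almost every $\beta$.
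\end{enumerate}
\end{theorem}

By linearity, the convergence statements extend to observables with finitely many singularities. We do not claim that the class in Theorem~\ref{thm:typical}(b) is optimal.

\begin{remark}
Theorem~\ref{thm:every}(a) gives the statement conjectured in \cite[Remark 1]{KKS} on the set $X$, for all integrable profiles. This includes the pre-periodic case. Indeed, suppose that $v(\beta)=+\infty$ and that $(\beta_n)$ ends in a cycle through $x\in X$. Then $\PF^nv(x)=+\infty$ whenever $\beta_n=x$, and by (A) and (B) we have convergence along the remaining $n$.

In general, the points outside $X$ have to be excluded. For the doubling map and $v(y)=|y-1/2|^{-\alpha}$, each $\PF^nv$ with $n\ge1$ is unbounded near both $0$ and $1$, although $\Omega(1/2)$ is a single point. For $T_r$ with $r<1$ nothing has to be excluded; see Remark~\ref{rem:ends}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

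\subsection{Cylinders and bounded observables}
Let $T\in\cI_\delta$. A word, and its cylinder, is \emph{complete} if the word is empty or ends in $1$. A complete word $\omega$ with $j$ ones satisfies $f_\omega=g_{a_1}\circ\dots\circ g_{a_j}$ with $a_1+\dots+a_j=|\omega|$. We call the $a_i$ its \emph{block lengths}. The $i$-th \emph{child} of a complete cylinder $P=[\omega]$ is $P_i=[\omega0^{i-1}1]$. The children tile $P$ up to the endpoint $f_\omega(0)$. The \emph{sum-level set} $Z_n$ is the union of the complete cylinders of level $n$.

\begin{lemma}\label{lem:geom}
Let $T\in\cI_\delta$.
\begin{enumerate}
\item If $P=[\omega]$ is complete, then $|f_\omega'|\asymp|P|$, $|P_i|\asymp i^{-1-\delta}|P|$ and $|[\omega0^l]|\asymp(l+1)^{-\delta}|P|$.
\item There are $C>0$ and $\vartheta<1$ such that $e^{-C|\omega|}\le|[\omega]|\lesssim\vartheta^j|\omega|^{-1-\delta}$ for every complete $\omega$ with $j\ge1$ ones. Every cylinder of level $n\geq1$ has length $\lesssim n^{-\delta}$.
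\item Let $K\subset(0,1]$ be compact, and choose $i_0$ with $K\cap[0^{i_0}]=\emptyset$. Then $|f_\omega'(x)|\asymp|[\omega0^{i-1}1]|$ for all words $\omega$, all $x\in K$ and all $i\le i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (I1) and (I2).

The lower bound in (b) holds because $|g_i'|\ge e^{-Ci}$. Some block length is at least $|\omega|/j$. Apply (I1) to that factor of $f_\omega$, and (I2) to the compositions on either side of it. This gives $|[\omega]|\lesssim\theta^j(|\omega|/j)^{-1-\delta}$, so any $\vartheta\in(\theta,1)$ will do. Up to a point, a cylinder of level $n$ is a union of complete cylinders, one of each level $k>n$. This gives the last claim.

For (c), write $\omega=\omega'0^l$ with $\omega'$ complete, and $x=g_{i'}(y)$ with $i'\le i_0$. Then
\[
|f_\omega'(x)|=|(f_{\omega'}\circ g_{l+i'})'(y)|/|g_{i'}'(y)|\asymp(l+1)^{-1-\delta}|[\omega']|,
\]
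and (a) applies.
\end{proof}

For $T\in\cE$ we call every word complete and put $Z_n=[0,1]$ and $i_0=1$. In place of Lemma~\ref{lem:geom}(c) we use the classical distortion estimate $|f_\omega'|\asymp|[\omega]|\asymp|[\omega a]|$.

In both classes, let $n_1<n_2<\dots$ be the finite or infinite sequence of those $n\ge1$ for which $\omega(\beta)|_n$ is complete. Put $t_j=|[\omega(\beta)|_{n_j}]|$. Then
\begin{equation}\label{eq:tj}
t_{j+m}\lesssim\theta^mt_j .
\end{equation}

Our functions $w$ satisfy $w(2t)\lesssim w(t)$, $w_{n+1}\sim w_n$ and $\sum_{0\le d\le t}1/w_d\lesssim t/w(t)$ for $t\ge1$. Splitting the following sum at $i=N/2$, we deduce for fixed $b>0$ and all $l\ge0$ that
\begin{equation}\label{eq:sum}
\sum_{l<i\le N}\frac{i^{-1-b}}{w_{N-i}}\lesssim\frac{(l+1)^{-b}}{w_N}.
\end{equation}

The next result is essentially known \cite{Th,MT,KKS}. We include the standard derivation from (I3).

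\begin{proposition}\label{prop:bounded}
Let $T\in\cE$ or $T\in\cI_\delta$, and let $u$ be Riemann integrable on $[0,1]$. Then \eqref{eq:conv} holds uniformly on compact subsets of $X$. Moreover, $\lambda(Z_n)\lesssim1/w_n$.
\end{proposition}

\begin{proof}
A Riemann integrable function lies between two continuous functions with arbitrarily close integrals. Since $\PF$ is positive, we may assume that $u$ is continuous, which settles the class $\cE$. For the same reason, (I3) extends to continuous functions.

Let $T\in\cI_\delta$ and put $u_j=(f_0^j)'\cdot u\circ f_0^j$. Sorting words by their number of leading zeros gives
\[
\PF^nu=\sum_{j=0}^n\PF^{n-j}(\ind_Yu_j)\quad\text{on }(\xi,1).
\]
There we have $|u_j|\lesssim(j+1)^{-1-\delta}$ by (I1), and $\PF^m\ind_Y\lesssim1/w_m$ by (I3). By \eqref{eq:sum}, the terms with $j>l$ contribute $O((l+1)^{-\delta}/w_n)$. Each fixed term is covered by (I3), and $\sum_j\int_Yu_j\dd\lambda=\int u\dd\lambda$. So \eqref{eq:conv} holds uniformly on $(\xi,1)$, and by continuity on $Y$. The identity
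\begin{equation}\label{eq:step}
\PF^{n+1}u=f_0'\cdot(\PF^nu)\circ f_0+|f_1'|\cdot(\PF^nu)\circ f_1
\end{equation}
and its analogue for $h$ now carry uniform convergence from $f_0^j(Y)$ to $f_0^{j+1}(Y)$, for each $j\ge0$. Finally, $\lambda(Z_n)=\int_Y\PF^{n-1}1\dd\lambda\lesssim1/w_n$.
\end{proof}

\subsection{Reduction to an integral estimate}

\begin{proposition}\label{prop:reduce}
Let $T\in\cE$ or $T\in\cI_\delta$, and suppose that
\begin{equation}\label{eq:UI}
\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\ w_n\int_{Z_n\cap B(\beta,\epsilon)}\psi_\beta\dd\lambda=0.
\end{equation}
Then every $v\in\mathfrak V_{\beta,\psi}$ satisfies \textup{(A)} and \textup{(B)}. Put $R_j(\eta)=t_j^{-1}\Lambda\big(\eta/(w_{n_j}t_j)\big)$. If $\sum_jR_j(\eta)<\infty$ for all $\eta>0$, then $\lambda(E(v))=0$. If $R_j(\eta)$ decays exponentially in $j$ for all $\eta>0$, then $\mathcal H^\varphi(E(v))=0$ for every Dini gauge $\varphi$.
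\end{proposition}

\begin{proof}
It suffices to consider a compact interval $K\subset X$, and $\kappa>0$ so small that the closed $\kappa$-neighbourhood $K'$ of $K$ lies in $X$. Each $D_\omega$ either contains $K'$ or is disjoint from it. Let $i_0$ be associated with $K'$, and put $\psi^\epsilon_\beta=\psi_\beta\ind_{B(\beta,\epsilon)}$.

Fix $x\in K$. Call a word $\omega$ of length $n$ with $x\in D_\omega$ \emph{remote} if $\beta\notin f_\omega((x-\kappa,x+\kappa))$. This image lies in the interior of $[\omega]$, so every word other than $\omega(\beta)|_n$ is remote. The word $\omega(\beta)|_n$ is remote too if $|x-\beta_n|\ge\kappa$.

For remote $\omega$, one of the intervals $f_\omega([x-\kappa,x])$ and $f_\omega([x,x+\kappa])$ lies between $f_\omega(x)$ and $\beta$. On it, $\psi_\beta^\epsilon$ is at least $\psi_\beta^\epsilon(f_\omega(x))$. By Lemma~\ref{lem:geom}(c), its length is comparable to $|f_\omega'(x)|$. The sets $f_\omega(K')$ are disjoint and contained in $Z_{n+1}\cup\dots\cup Z_{n+i_0}$. Therefore, uniformly in $x\in K$, $n$ and $\epsilon$,
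\begin{equation}\label{eq:remote}
\sum_{\omega\text{ remote}}|f_\omega'(x)|\,\psi_\beta^\epsilon(f_\omega(x))\lesssim\sum_{i=1}^{i_0}\int_{Z_{n+i}}\psi_\beta^\epsilon\dd\lambda .
\end{equation}

Write $v=v'+v''$, where $v''$ equals $v$ on $B(\beta,\epsilon)$ and vanishes elsewhere. Proposition~\ref{prop:bounded} applies to $v'$. The tail of $v'$ vanishes for large $n$, because the cylinders $[\omega(\beta)|_n]$ shrink to $\beta$. The remote words contribute to $w_n\PF^nv''$ at most a constant times $w_n$ times the right side of \eqref{eq:remote}. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain (A) and (B) from \eqref{eq:UI}.

Now let $x\in K\cap E(v)$. By (A) and (B), there is $m\in\mathbb N$ such that $w_n|\tau_n(x)|>1/m$ and $\beta_n\in K'$ for infinitely many $n$. If $\beta_n\in K'$, then $n<n_j\le n+i_0$ for the first $n_j$ exceeding $n$, and $|F_n'|\asymp t_j$ on $K'$ by Lemma~\ref{lem:geom}(c). Hence, for a small constant $c>0$,
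\[
w_n|\tau_n(x)|\lesssim w_{n_j}t_j\,\psi(c\,t_j|x-\beta_n|).
\]
So $w_n|\tau_n(x)|>1/m$ forces $|x-\beta_n|\le R_j(\eta)/c$, where $\eta>0$ does not depend on $x$ or $n$. Each $j$ arises from at most $i_0$ values of $n$. Thus $E(v)$ is contained in a countable union of limsup sets, each formed from at most $i_0$ intervals of length $O(R_j(\eta))$ for every $j$. The last two claims follow from the Borel--Cantelli lemma and its analogue for Hausdorff measures, since a Dini gauge is summable along every geometric sequence tending to zero.
\end{proof}

\subsection{Sum-level sets in short intervals}

\begin{proposition}\label{prop:local}
Let $T\in\cI_\delta$ and $n\ge1$.
\begin{enumerate}
\item If $\omega$ is complete and $|\omega|\le n$, then $\lambda(Z_n\cap[\omega])\lesssim|[\omega]|/w_{n-|\omega|}$.
\item If $\omega$ is any word with $|\omega|\le n/2$, then $\lambda(Z_n\cap[\omega])\lesssim|[\omega]|/w_n$.
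\item For every interval $J\subset[0,1]$,
\[
\lambda(Z_n\cap J)\lesssim\frac{|J|}{w(n)}+\frac{|J|}{w(n^{1+\delta}|J|)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Up to a finite set, $Z_n\cap[\omega]=f_\omega(Z_{n-|\omega|})$. Apply Lemma~\ref{lem:geom}(a) and Proposition~\ref{prop:bounded}.

(b) Write $\omega=\omega'0^l$ with $P=[\omega']$ complete, and put $N=n-|\omega'|\ge n/2$. Up to a point, $[\omega]$ is the union of the $P_i$ with $i>l$. For $i>N$ the $n$-th letter of the word of $P_i$ is $0$, so $Z_n\cap P_i$ is null. By (a) and \eqref{eq:sum},
\[
\lambda(Z_n\cap[\omega])\lesssim|P|\sum_{l<i\le N}\frac{i^{-1-\delta}}{w_{N-i}}\lesssim\frac{|P|(l+1)^{-\delta}}{w_n}\asymp\frac{|[\omega]|}{w_n}.
\]

(c) Put $u=n^{1+\delta}|J|$ and $m=\lfloor n/2\rfloor$. The claim is trivial if $u\le1$, so let $u>1$. By (b), the cylinders of level $m$ contained in $J$ contribute $O(|J|/w_n)$. At most two further cylinders of level $m$ overlap $J$. Let $[\omega]$ be one of them.

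Up to a point, $[\omega]$ is the union of the complete cylinders $P^{(k)}=[\omega0^{k-m-1}1]$ with $k>m$. The set $Z_n\cap P^{(k)}$ is null for $k>n$. By Lemma~\ref{lem:geom}(b) we have $|P^{(k)}|\lesssim n^{-1-\delta}<|J|$, so the $P^{(k)}$ which meet $J$ have total length $O(|J|)$. By (a), those with $n-k>u$ contribute $O(|J|/w(u))$. Those with $0\le n-k\le u$ contribute at most a constant times
\[
n^{-1-\delta}\sum_{0\le d\le u}\frac1{w_d}\lesssim\frac{n^{-1-\delta}u}{w(u)}=\frac{|J|}{w(u)}.\qedhere
\]
\end{proof}

A \emph{weight} is a non-decreasing function $W\colon[0,\infty)\to[1,\infty)$ with $W(t^2)\lesssim W(t)\lesssim t^{1/4}$ for $t\ge1$. We say that $\beta$ \emph{has weight $W$} if
\begin{equation}\label{eq:weight}
w_n\,\lambda(Z_n\cap B(\beta,s))\lesssim s\,W(1/s)\qquad(n\ge1,\ 0<s\le1),
\end{equation}
with a constant that may depend on $\beta$.

\begin{lemma}\label{lem:weights}
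\mbox{}
\begin{enumerate}
\item If $w\equiv1$, then every $\beta$ has weight $1$.
\item If $T\in\cI_1$, then every $\beta$ has weight $\ln(e+t)$.
\item If $T\in\cI_\delta$, then almost every $\beta$ has weight $\ln\ln(e^e+t)$ when $\delta=1$, and weight $(\ln(e+t))^{4/\delta}$ when $\delta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial. In (b), use Proposition~\ref{prop:local}(c) if $s\ge1/n$, and $w_n\le w(1/s)$ otherwise.

For (c), call a cylinder of level $m$ \emph{long} if its length exceeds $s_m=\exp(-m^{\delta/4})$. By (I2), the word of a long cylinder has fewer than $j$ ones, for an integer $j\asymp m^{\delta/4}$. So for almost every point of a long cylinder, one of the first $j$ block lengths of its itinerary exceeds $m/j$. By Lemma~\ref{lem:geom}(a), the long cylinders of level $m$ therefore have total length
\[
O\big(j(m/j)^{-\delta}\big)=O(m^{-\delta/2}).
\]
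This is summable over the powers $m$ of $2$. By the Borel--Cantelli lemma, almost every $\beta$ satisfies $\operatorname{dist}(\beta,P)>|P|$ for all long cylinders $P$ whose level is a sufficiently large power of $2$.

Fix such a $\beta$ and a large $n$, and let $m\in(n/4,n/2]$ be a power of $2$. Suppose that $s\ge s_m$. A cylinder $P$ of level $m$ which meets $B(\beta,s)$ has $|P|\le s$, since otherwise it would be long with $\operatorname{dist}(\beta,P)<|P|$. These cylinders have total length at most $4s$, and Proposition~\ref{prop:local}(b) gives $w_n\lambda(Z_n\cap B(\beta,s))\lesssim s$. If instead $s<s_m$, then $n<4(\ln(1/s))^{4/\delta}$. Hence $w_n\lesssim W(1/s)$ for the stated weight, and \eqref{eq:weight} is trivial. It is also trivial for the finitely many remaining $n$.
\end{proof}

\begin{lemma}\label{lem:series}
Let $W$ be a weight, $\psi$ a profile and $\eta>0$. The three quantities
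\[
\int_0^1\psi(s)W(1/s)\dd s,\qquad\int_0^1\psi(s)W(\psi(s))\dd s,\qquad\sum_{k\ge0}2^k\Lambda\Big(\frac{\eta2^k}{W(2^k)}\Big)
\]
are all finite or all infinite.
\end{lemma}

\begin{proof}
Since $\psi(s)\lesssim1/s$, the second is bounded by a multiple of the first. Conversely, where $\psi(s)\le s^{-1/2}$ the first integrand is $O(s^{-3/4})$, and elsewhere $W(1/s)\lesssim W(\psi(s))$.

The series equals $\int_0^1S(\psi(s))\dd s$, where $S(y)$ is the sum of those $2^k$ with $\eta2^k<yW(2^k)$. It remains to see that $S(y)\asymp yW(y)$ for large $y$. Any such $2^k$ is $O(y^2)$, so $W(2^k)\lesssim W(y)$ and $2^k\lesssim yW(y)$. Conversely, $W(2^k)\gtrsim W(y)$ whenever $2^k\ge\sqrt y$. So for a small $c>0$, every $2^k\in[\sqrt y,\,c\,yW(y)]$ occurs in $S(y)$.
\end{proof}

\subsection{Auxiliary results for the case $\delta=1$}
Throughout this subsection $T\in\cI_1$.

\begin{lemma}\label{lem:inside}
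Every interval $J\subset[0,1]$ contains a complete cylinder of length $\gtrsim|J|^3$.
\end{lemma}

\begin{proof}
We may assume that $J\ne[0,1]$. Take $y$ in the middle third of $J$ whose itinerary contains infinitely many ones. Let $P$ be the last complete cylinder along this itinerary which is not contained in $J$. Then $|P|\ge|J|/3$, and the child $P_i$ containing $y$ lies in $J$. By Lemma~\ref{lem:geom}(a), there is $i_1\lesssim1/|J|$ such that the interval $\bigcup_{i'\ge i_1}P_{i'}$ is shorter than $|J|/3$. If $i\ge i_1$, this interval lies in $J$. In either case $P_{\min(i,i_1)}\subset J$, and its length is $\gtrsim|P||J|^2$.
\end{proof}

For $k\ge1$, let $\mathcal M_k$ be the family of maximal complete cylinders of length at most $2^{-k}$. Its members are the children of length at most $2^{-k}$ of the complete cylinders $P$ with $|P|>2^{-k}$. They tile each such $P$ up to a countable set.

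Given such a $P$, put $b=(2^k|P|)^{1/2}>1$, so that $|P_i|\asymp2^{-k}(b/i)^2$. The children of $P$ in $\mathcal M_k$ have $i\gtrsim b$, and hence total length $O(2^{-k}b)$. For a large constant $A$, the children with $Ab\le i\le2Ab$ belong to $\mathcal M_k$ and have length $\asymp2^{-k}$. So there is $c_0>0$ such that the members of
\[
\mathcal C_k=\{P\in\mathcal M_k:|P|\ge c_02^{-k}\}
\]
fill a fixed positive proportion of every complete cylinder $I$ with $|I|>2^{-k}$. In other words, $I$ contains $\asymp2^k|I|$ of them. Given numbers $\rho_k\in[0,1]$ and $x\in[0,1]$, put
\[
A_k(x)=\bigcup_{[\omega]\in\mathcal C_k}f_\omega(B(x,\rho_k)).
\]

\begin{lemma}\label{lem:cover}
There is $c_1>0$, depending only on $T$, with the following property. If $I$ is a complete cylinder and $\mathcal K$ is a finite set of integers $k$ with $2^{-k}<|I|$, then for all $x\in[0,1]$
\begin{equation}\label{eq:cover}
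\lambda\Big(I\cap\bigcup_{k\in\mathcal K}A_k(x)\Big)\ge c_1|I|\min\Big\{1,\sum_{k\in\mathcal K}\rho_k\Big\}.
\end{equation}
If $\sum_k\rho_k=\infty$, then for almost every pair $(\beta,x)$ we have $\beta\in A_k(x)$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Write $A_k'=I\cap A_k(x)$ and $\sigma=\sum_{k\in\mathcal K}\rho_k$. Up to a finite set, $A_k'$ consists of $\asymp2^k|I|$ non-overlapping intervals of length $\asymp2^{-k}\rho_k$. An interval of length $s$ meets $O(1+2^ls)$ members of $\mathcal C_l$, and each of them contains a part of $A_l(x)$ of measure $O(2^{-l}\rho_l)$. Hence
\[
\lambda(A_k')\asymp\rho_k|I|,\qquad\lambda(A_k'\cap A_l')\lesssim|I|(\rho_k\rho_l+2^{k-l}\rho_l)\quad(k<l).
\]
The function $\sum_{k\in\mathcal K}\ind_{A_k'}$ thus has integral $\asymp\sigma|I|$, and its square has integral $O((\sigma^2+\sigma)|I|)$. The Cauchy--Schwarz inequality gives \eqref{eq:cover}.

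If $\sum_k\rho_k=\infty$, then for all $x$ and $k_0$ the set $\bigcup_{k\ge k_0}A_k(x)$ fills a proportion at least $c_1$ of every complete cylinder. Almost every point lies in arbitrarily short complete cylinders, so this set has full measure by the Lebesgue density theorem. Fubini's theorem completes the proof.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Convergence in Theorems \ref{thm:every} and \ref{thm:typical}}

\begin{proof}[Proof of regularity in Theorem \ref{thm:every}(a), (b) and Theorem \ref{thm:typical}]
By Lemma~\ref{lem:weights}, it suffices to show that $(\beta,\psi)$ is regular whenever $\beta$ has weight $W$ and $\int\psi W(\psi)\dd\lambda<\infty$.

Put $\Lambda_\epsilon(u)=\min\{\epsilon,\Lambda(u)\}$. Integrating over level sets, and using \eqref{eq:weight} and the monotonicity of $W$, we obtain
\[
w_n\int_{Z_n\cap B(\beta,\epsilon)}\psi_\beta\dd\lambda
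\lesssim\int_0^\infty\int_0^{\Lambda_\epsilon(u)}W(1/s)\dd s\dd u
=\int_0^\epsilon\psi(s)W(1/s)\dd s .
\]
By Lemma~\ref{lem:series} the right side tends to zero with $\epsilon$, so \eqref{eq:UI} holds.

The cylinder $[\omega(\beta)|_{n_j}]$ lies in $Z_{n_j}$ and in the closure of $B(\beta,t_j)$. So \eqref{eq:weight} with $s=t_j$ gives $w_{n_j}\lesssim W(1/t_j)$. By \eqref{eq:tj}, each interval $(2^{-k-1},2^{-k}]$ contains boundedly many $t_j$. Hence, for some $\eta'>0$,
\[
\sum_jR_j(\eta)\lesssim\sum_k2^k\Lambda\big(\eta'2^k/W(2^k)\big),
\]
which is finite by Lemma~\ref{lem:series}. If $\psi(s)=O(s^{-\alpha})$ with $\alpha\in(0,1)$, then $\Lambda(u)\lesssim u^{-1/\alpha}$, and so
\begin{equation}\label{eq:radius}
R_j(\eta)\lesssim\big(w_{n_j}t_j^{1-\alpha}\big)^{1/\alpha}.
\end{equation}
Since $W(t^2)\lesssim W(t)$, the weight grows at most like a power of $\ln t$. So \eqref{eq:radius} decays exponentially by \eqref{eq:tj}. Proposition~\ref{prop:reduce} now gives (A), (B) and (C).
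\end{proof}

\begin{proof}[Proof of regularity in Theorem \ref{thm:every}(c)]
Put $\alpha=2\delta/(1+\delta)$. Then $\delta<\alpha<1$ and $(1+\delta)(1-\alpha)=1-\delta$. We may assume that $\psi(s)=s^{-\alpha}$. By Proposition~\ref{prop:local}(c) and the bound $\lambda(Z_n)\lesssim1/w_n$, we have, uniformly in $\beta$ and $n$,
\begin{equation}\label{eq:critical}
\begin{aligned}
\int_{Z_n}\psi_\beta\dd\lambda&=\alpha\int_0^\infty\frac{\lambda(Z_n\cap B(\beta,s))}{s^{1+\alpha}}\dd s\\
&\lesssim\frac1{w_n}+n^{-(1+\delta)(1-\alpha)}\int_0^\infty u^{-\alpha}(1+u)^{\delta-1}\dd u\lesssim\frac1{w_n}.
\end{aligned}
\end{equation}

For each side of $\beta$ in $[0,1]$, there is an itinerary $\omega$ of $\beta$ all of whose cylinders contain a neighbourhood of $\beta$ on that side. To prove \eqref{eq:UI}, it is therefore enough to show, for every itinerary $\omega$ of $\beta$, that
\[
L_m=\limsup_{n\to\infty}\ w_n\int_{Z_n\cap[\omega|_m]}\psi_\beta\dd\lambda
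\]
satisfies $\inf_mL_m=0$.

Suppose that $\omega$ contains infinitely many ones, and let $\omega|_m$ be complete. Change variables by $f_{\omega|_m}$, and apply \eqref{eq:critical} at time $n-m$ to the point $f_{\omega|_m}^{-1}(\beta)$. This gives $L_m\lesssim|[\omega|_m]|^{1-\alpha}$, which tends to zero.

Otherwise $\omega=\omega'00\cdots$ with $P=[\omega']$ complete, and $\beta=f_{\omega'}(0)$. With constants depending on $\omega'$, we have $\psi_\beta\lesssim i^{\alpha\delta}$ on $P_i$. For $N=n-|\omega'|\ge1$, Proposition~\ref{prop:local}(a) and \eqref{eq:sum} give
\[
\int_{Z_n\cap[\omega'0^l]}\psi_\beta\dd\lambda\lesssim\sum_{l<i\le N}\frac{i^{-1-\delta(1-\alpha)}}{w_{N-i}}\lesssim\frac{(l+1)^{-\delta(1-\alpha)}}{w_N}.
\]
So again $\inf_mL_m=0$.

Finally, Lemma~\ref{lem:geom}(b) gives $w_{n_j}t_j^{1-\alpha}\lesssim\vartheta^{j(1-\alpha)}$. Thus \eqref{eq:radius} decays exponentially, and Proposition~\ref{prop:reduce} applies.
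\end{proof}

\subsection{Divergence in Theorems \ref{thm:every} and \ref{thm:typical}}

\begin{proof}[Proof of divergence in Theorem \ref{thm:every}(c)]
Again put $\alpha=2\delta/(1+\delta)$. By assumption, $s^\alpha\psi(s)$ is unbounded as $s\to0$. Let $P=[\omega]$ be complete and put $n=|\omega|+i$. For $\beta\in P_i$ and any $x\in[0,1]$, we keep only the word $\omega0^{i-1}1$ in $\PF^n\psi_\beta(x)$. With constants depending on $\omega$, this gives
\[
w_n\PF^n\psi_\beta(x)\gtrsim i^{1-\delta}|P_i|\,\psi(|P_i|)\asymp|P_i|^\alpha\psi(|P_i|).
\]
For every small $s$ there is $i$ with $s\lesssim|P_i|\le s$. Since $\psi$ is monotone, the right side is unbounded in $i$.

Every interval contains a complete cylinder. So for each $M\in\mathbb N$, the set of $\beta$ such that $\inf_xw_n\PF^n\psi_\beta(x)>M$ for some $n\ge M$ contains a dense open set. The intersection over $M$ is the required residual set.
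\end{proof}

\begin{proof}[Proof of divergence in Theorem \ref{thm:typical}(a) and Theorem \ref{thm:every}(b)]
Let $W(t)=\ln\ln(e^e+t)$ in the first case and $W(t)=\ln(e+t)$ in the second, so that $\int\psi W(\psi)\dd\lambda=\infty$. The series in Lemma~\ref{lem:series} then diverges for every $\eta$. Hence there is a sequence $M_k\uparrow\infty$ with
\[
\sum_k2^k\Lambda(u_k)=\infty,\qquad\text{where } u_k=M_k2^k/W(2^k).
\]
Choose $C_1$ such that $|f_\omega'|\le(C_1-1)|[\omega]|$ for all complete $\omega$. Put $\rho_k=\min\{1,2^k\Lambda(u_k)/C_1\}$, and replace $\rho_k$ by $0$ whenever it is less than $2^{-k}$. We still have $\sum_k\rho_k=\infty$.

Suppose that $[\omega]\in\mathcal C_k$, that $\beta'\in f_\omega(B(x,\rho_k))$ and that $|\beta-\beta'|\le2^{-k}\rho_k$. Then $|f_\omega(x)-\beta|<C_12^{-k}\rho_k\le\Lambda(u_k)$. Therefore
\begin{equation}\label{eq:lower}
w_{|\omega|}\PF^{|\omega|}\psi_\beta(x)\gtrsim w_{|\omega|}2^{-k}u_k=M_k\,\frac{w_{|\omega|}}{W(2^k)} .
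\end{equation}

In the first case, Lemma~\ref{lem:geom}(b) gives $|\omega|\gtrsim k$, and hence $w_{|\omega|}\gtrsim W(2^k)$. Lemma~\ref{lem:cover} and \eqref{eq:lower} with $\beta'=\beta$ then prove the claim of Theorem~\ref{thm:typical}(a).

In the second case we need $\ln|\omega|\gtrsim k$. We achieve this by inserting long blocks into the itinerary of $\beta$. Put
\[
\mathcal K_i=\{k:2^i\le k<2^{i+1}\},\qquad\epsilon_i=\min\Big\{1,\sum_{k\in\mathcal K_i}\rho_k\Big\}.
\]
Since $\sum_i\epsilon_i=\infty$, there is a residue class modulo $4$ along which this series diverges. For large $i$ in that class we construct nested closed intervals $J_i$ of length $2^{-4\cdot2^i}$ and measurable sets $U_i\subset[0,1]$. The first interval is arbitrary, and the first set is $[0,1]$.

Suppose that $J_i$ and $U_i$ are given. By Lemma~\ref{lem:inside}, $J_i$ contains a complete cylinder $P$ with $|P|\gtrsim2^{-12\cdot2^i}$. Let $I=P_a$ with $a=2^{2^i}$. Then $|I|\gtrsim2^{-14\cdot2^i}$. As $i$ is large, $|I|>2^{-k}$ for all $k\in\mathcal K_{i+4}$. We integrate \eqref{eq:cover} over $x\in U_i$ and apply Fubini's theorem. This yields an interior point $\beta'$ of $I$ such that
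\[
V_i=\{x\in U_i:\beta'\in A_k(x)\text{ for some }k\in\mathcal K_{i+4}\}
\]
has measure at least $c_1\epsilon_{i+4}\lambda(U_i)$. Let $J_{i+4}\subset J_i$ be an interval of the prescribed length which contains $\beta'$.

Let $\beta\in J_{i+4}$ and $x\in V_i$. Take $k\in\mathcal K_{i+4}$ and $[\omega]\in\mathcal C_k$ with $\beta'\in f_\omega(B(x,\rho_k))$. Then $\rho_k\neq0$, so $|\beta-\beta'|\le4^{-k}\le2^{-k}\rho_k$. Moreover $[\omega]\subset I$, so $|\omega|\ge a$ and $w_{|\omega|}\gtrsim2^i\gtrsim W(2^k)$. By \eqref{eq:lower},
\begin{equation}\label{eq:stage}
\sup_{n\ge2^{2^i}}w_n\PF^n\psi_\beta(x)\gtrsim M_{2^i}\qquad(\beta\in J_{i+4},\ x\in V_i).
\end{equation}

It remains to define $U_{i+4}$. We group the steps into rounds. During the $m$-th round we put $U_{i+4}=U_i\setminus V_i$, until this set has measure less than $2^{-m}$. At that point the round ends, and we put $U_{i+4}=[0,1]$ instead. Every round ends, because $\sum\epsilon_i$ diverges along our residue class. The sets $V_i$ of the $m$-th round cover $[0,1]$ up to a set of measure less than $2^{-m}$. By the Borel--Cantelli lemma, almost every $x$ lies in infinitely many $V_i$.

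Let $\beta$ be the common point of the $J_i$. Then \eqref{eq:stage} gives $\limsup_nw_n\PF^n\psi_\beta=\infty$ almost everywhere. Since the first interval was arbitrary, such $\beta$ are dense.
\end{proof}

\subsection{Proof of Theorem \ref{thm:farey}}

\begin{proof}
By Theorem~\ref{thm:every}(b), the pair $(\beta,s^{-\alpha})$ is regular. Also $w_n\sim\ln n$ and $\beta_n=T^n\beta$.

(a) Compact subsets of $(0,1)\setminus\Omega(\beta)$ are covered by (A) and (B). If $1\notin\Omega(\beta)$, then $1/2\notin\Omega(\beta)$, since $T$ is continuous and $T(1/2)=1$. The identity \eqref{eq:step} then carries uniform convergence from a neighbourhood of $1/2$ to a neighbourhood of $1$.

(b) The map $F_n$ is a M\"obius transformation with integer coefficients and determinant $\pm1$. Its denominator is $c_nx+d_n$ with $c_n\ge0$, $d_n\ge1$ and $c_n+d_n=Q_n$. Composing on the right with $f_0$ or $f_1$ shows that $Q_{n+1}=Q_n+d_n$. Hence $n+1\le Q_n\le2Q_{n-1}$. We have
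\[
|F_n'(x)|=\frac1{(c_nx+d_n)^2},\qquad|F_n(x)-\beta|=\frac{|x-\beta_n|}{(c_nx+d_n)(c_n\beta_n+d_n)} .
\]
Fix $x\in(0,1)$. Then $c_nx+d_n\asymp Q_n$, so for large $n$
\[
\ln(n)\,\tau_n(x)\asymp\Gamma_n(x)\Big(\frac{c_n\beta_n+d_n}{Q_n}\Big)^{\alpha}.
\]
If $\beta_n\ge x/2$, the last factor is comparable to $1$. If $\beta_n<x/2$, it is at most $1$, and $\Gamma_n(x)\lesssim n^{-2(1-\alpha)}\ln n=o(1)$. Together with (A), this proves the two inequalities. The case $x=1$ reduces to $x=1/2$, because $\PF^nv(1)=\frac12\PF^{n-1}v(1/2)$ and $\Gamma_n(1)\asymp\Gamma_{n-1}(1/2)$.

If $\beta_n$ does not tend to $x$, then $\Gamma_n(x)\to0$ along a subsequence, which gives the limit inferior. If $\beta_n\to x$, then $x$ is the fixed point $(\sqrt5-1)/2$. It is repelling, so $\beta_n=x$ and $\Gamma_n(x)=\infty$ for all large $n$.

(c) The first claim is (C). For the second we use the mass transference principle \cite[Theorems 2 and 3]{BV} in the following form. If $\varphi(s)/s$ is monotone, $r_k\to0$, and $\limsup_kB(y_k,\varphi(r_k))$ has full measure in $[0,1]$, then $\mathcal H^\varphi(\limsup_kB(y_k,r_k))=\mathcal H^\varphi([0,1])$.

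Put $r_k=2^{-k/\alpha}$ and $\rho_k=\min\{1,\varphi(r_k)\}$. Since $\varphi$ is not Dini, $\sum_k\rho_k=\infty$. For the same reason $\varphi(s)/s\to\infty$ as $s\to0$, so $\mathcal H^\varphi([0,1])=\infty$. For irrational $\beta$, consider those $k$ for which $\beta$ lies in a member of $\mathcal C_k$, and let $n(k)$ be the level of that member. Then $\beta\in A_k(x)$ means that $|x-\beta_{n(k)}|<\rho_k$.

By Lemma~\ref{lem:cover}, for almost every $\beta$ the set $\limsup_kB(\beta_{n(k)},\varphi(r_k))$ has full measure. Hence $\limsup_kB(\beta_{n(k)},r_k)$ has infinite $\mathcal H^\varphi$-measure. Now $Q_{n(k)}^{-2}=|F_{n(k)}'(1)|\asymp2^{-k}$. So for large $k$ we have $\Gamma_{n(k)}\gtrsim2^{\alpha k}$ on $B(\beta_{n(k)},r_k)$. By (b), every point of this limsup set in $(0,1)$ belongs to $E(v)$.
\end{proof}

\begin{remark}\label{rem:ends}
For $T_r$ with $r<1$ and $v\in\mathfrak V_{\beta,\psi}$, the convergence is uniform on compact subsets of $[0,1]\setminus\Omega(\beta)$, endpoints included. Thus \cite[Theorem 3.1]{KKS} is recovered in full.

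Near $1$ this follows as in the proof of Theorem~\ref{thm:farey}(a). If $0\notin\Omega(\beta)$, then the whole orbit of $\beta$ avoids a neighbourhood of $\{0,1\}$. So $v$ is bounded near $0$, and the functions $\PF^mv$, $m\ge0$, are uniformly bounded and uniformly convergent near $1$. Iterating \eqref{eq:step} gives
\[
\PF^nv=(f_0^n)'\cdot v\circ f_0^n+\sum_{k=0}^{n-1}|(f_1\circ f_0^k)'|\cdot(\PF^{n-1-k}v)\circ f_1\circ f_0^k ,
\]
and the same identity holds for $h$. The derivatives decay exponentially and $f_1\circ f_0^k(0)=1$. Dominated convergence now gives the claim near $0$.
\end{remark}

\end{document}
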